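# Sharp stability of synchronous correlations on quantum spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bochniak, Kasprzak and Sołtan proved that every synchronous realizable correlation between finite quantum spaces comes from a trace. We prove that a realizable correlation which fails the synchronicity test with probability $\delta$ is within $110\sqrt\delta$ of one that comes from a trace. The bound is independent of all dimensions and allows questions entangled with a reference system. Even for classical questions and answers, it improves the bound $O(\delta^{1/4})$ of Marrakchi and de la Salle. We show that the square root is optimal, already for values of games. We also round almost perfect strategies for projection games to tracial ones with no dependence on the context size, answering a question of Culf.

## 1. Introduction

### Setting

Fix finite quantum spaces of questions and answers, that is, algebras
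$$\mathsf P=\bigoplus_{x\in X}M_{m_x}\subset M_m,\qquad \mathsf O=\bigoplus_{a\in A}M_{n_a},\qquad m=\sum_x m_x .$$
Let $\mathrm{tr}_x$ be the normalized trace on the $x$-th block of $\mathsf P$. Let $\Omega_x=m_x^{-1/2}\sum_s e_s\otimes e_s$ be the maximally entangled vector of that block. Let $(b_\alpha)$ list the rescaled matrix units $n_a^{-1/2}e^a_{ij}$ of $\mathsf O$. This family is closed under adjoints, and
$$\sum_\alpha b_\alpha b_\alpha^*=1,\qquad \Pi:=\sum_\alpha b_\alpha\otimes b_\alpha=\int u\otimes\bar u\,du ,$$
where $du$ is Haar measure on the unitary group of $\mathsf O$.

A correlation $T:\mathsf O\otimes\mathsf O\to\mathsf P\otimes\mathsf P$ is *realizable* if
$$T(u\otimes v)=(\mathrm{id}\otimes\mathrm{id}\otimes\omega_\xi)\big(\Phi(u)_{13}\Psi(v)_{23}\big)\tag{1}$$
for a von Neumann algebra $M\subset B(H)$, a vector state $\omega_\xi$, and unital $*$-homomorphisms $\Phi:\mathsf O\to\mathsf P\otimes M$ and $\Psi:\mathsf O\to\mathsf P\otimes M'$. Unital completely positive (u.c.p.) maps give the same class [1, Theorem 5.8]. Put
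$$\delta_x(T)=1-\langle\Omega_x,T(\Pi)\Omega_x\rangle\in[0,1].$$
Then $T$ is *synchronous* in the sense of [1] exactly when all $\delta_x(T)$ vanish. For commutative $\mathsf P$ and $\mathsf O$, the map $T$ is a commuting operator correlation $p(a,b|x,y)$, and $\delta_x=\sum_{a\ne b}p(a,b|x,x)$.

Let $R(y)$ denote right multiplication by $y\in M$ on the standard Hilbert space $L^2(M)$, and let $\mathsf t$ denote transposition. For a u.c.p. map $\phi:\mathsf O\to\mathsf P\otimes M$, put $\phi^\circ=(\mathsf t\otimes R)\circ\phi\circ\mathsf t$. For a unit vector $k\in L^2(M)_+$, let $T[\phi,k]$ be given by (1) with $(\phi,\phi^\circ,k)$ in place of $(\Phi,\Psi,\xi)$.

A correlation is *tracial* if it equals $T[\Theta,1]$, where $\Theta:\mathsf O\to\mathsf P\otimes N$ is a unital $*$-homomorphism and $N$ carries a faithful normal tracial state. These are the correlations $T_\tau$ that [1] attaches to tracial states $\tau$ of the universal C\*-algebra $C(\mathbb M_{\mathbb P,\mathbb O})$. In particular, they form a compact set.

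For a classical game, the *loss* of a strategy is its probability of losing. A *tracial strategy* has the form $\tau(A^x_aB^y_b)$, where $\tau$ is a tracial state and $A^x,B^y$ are projection-valued measures (PVMs). We use two classes of games.

- A game is *$\alpha$-synchronous* if it is symmetric, equal questions are won exactly by equal answers, and its question distribution satisfies $\nu(x,x)\ge\alpha\sum_y\nu(x,y)$.
- In a *projection game*, the players win exactly when $b=\pi_{xy}(a)$, for given maps $\pi_{xy}$.

### Previous results

Bochniak, Kasprzak and Sołtan proved that a realizable correlation is synchronous if and only if it is tracial [1, Theorems 6.5 and 6.6]. This extends the classical theorem of Paulsen, Severini, Stahlke, Todorov and Winter [2], and its version for quantum questions in [3]. See also [4]. I know of no quantitative version for quantum questions or answers.

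For classical questions and answers, Vidick [5] proved a dimension-free quantitative version for finite-dimensional strategies. Lin [6] and Marrakchi and de la Salle [7] extended it to commuting strategies. The best bounds I know are the following.

- A correlation with average defect $\delta$ is within $O(\delta^{1/4})$ of a tracial one, on average over the questions [7].
- If an $\alpha$-synchronous game has a strategy with loss $\varepsilon$, it has a tracial strategy with loss $O((\varepsilon/\alpha)^{1/4})$ [7].
- For projection games, Culf [8, Theorem 6.1] obtains tracial loss $148(L\varepsilon)^{1/4}$. Here $1/L$ is the least nonzero conditional probability of Bob's question given Alice's. For constraint system games, $L$ is the maximal context size. Culf asks whether a dependence on it is necessary.

### New results

**Theorem A.** *For every realizable $T$ there is a tracial $T'$ with the following property. Let $r\ge1$, let $\omega$ be a state on $\mathsf P\otimes\mathsf P\otimes M_r$, and let $\mu_x\ge0$ be such that both marginals of $\omega$ on $\mathsf P$ are dominated by $\sum_x\mu_x\mathrm{tr}_x$. Then*
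$$\big\|\omega\circ\big((T-T')\otimes\mathrm{id}_r\big)\big\|\le110\Big(\sum_x\mu_x\,\delta_x(T)\Big)^{1/2}.$$
*If $T$ has a finite-dimensional realization, then $T'$ can be taken to come from a finite-dimensional algebra.*

When all defects vanish we get $T=T'$, which is the characterization in [1]. One $T'$ works for all $\omega$ and $\mu$, so in the classical case we also get a bound for each pair of questions.

**Corollary B.** *For every commuting operator correlation $p$ there is a synchronous one $p'$ such that*
$$\sum_{a,b}|p(a,b|x,y)-p'(a,b|x,y)|\le110\sqrt{\delta_x+\delta_y}\qquad\text{for all }x,y .$$
*If $p$ has loss $\varepsilon$ in an $\alpha$-synchronous game, then $p'$ has loss at most $56\sqrt{\varepsilon/\alpha}$.*

**Theorem C.** *If a projection game has a commuting strategy with loss at most $\varepsilon\in(0,1)$, then it has a tracial strategy with loss at most $30\sqrt\varepsilon\,\log(e/\varepsilon)$. The latter can be taken finite-dimensional if the former is.*

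**Theorem D.** *There are constants $c,C>0$ such that for every $n\ge2$ there are a projection game and a $\frac12$-synchronous game with the following property. Some finite-dimensional strategy has loss at most $C/n^2$, but every tracial strategy has loss at least $c/n$.*

Thus the square roots in Theorem A and Corollary B are optimal. Theorem C is optimal up to the logarithm, which I do not know how to remove.

Like [5, 7], we use Connes' decomposition of a state into spectral layers [9]. The argument in [7] loses one square root in passing to the layers and a second in comparing the resulting correlations. We avoid the second loss by showing that the errors of different layers cancel on average. Lemma 1 turns this cancellation into a norm estimate.

## 2. Preliminaries

Inner products are linear in the second variable, and all Hilbert spaces may be taken separable. The first lemma is a variant of the mixing lemma of Campbell and Hastings [10, 11].

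**Lemma 1.** *Let $\zeta,\zeta'$ be unit vectors in two representations of a unital C\*-algebra. Let $\Gamma$ be an intertwining contraction with $\|\Gamma\zeta-\zeta'\|\le\gamma$. Then $\|\omega_\zeta-\omega_{\zeta'}\|\le4\gamma$.*

*Proof.* The positive operator $1-\Gamma^*\Gamma$ commutes with the first representation. So $\omega_\zeta-\omega_{\Gamma\zeta}$ is positive, with norm $1-\|\Gamma\zeta\|^2\le2\gamma$. Also $\|\omega_{\Gamma\zeta}-\omega_{\zeta'}\|\le2\gamma$. ∎

Suppose $M$ acts on $H$ and $\zeta\in H$ is a unit vector. Let $k_\zeta\in L^2(M)_+$ be the vector inducing the same state on $M$. The partial isometry $V_\zeta:L^2(M)\to H$, $yk_\zeta\mapsto y\zeta$, intertwines the actions of $M$. The next inequality is due to Raggio [12].

**Lemma 2.** *For unit vectors $\zeta,\zeta'\in H$ we have $|\langle\zeta,\zeta'\rangle|^2\le\langle k_\zeta,k_{\zeta'}\rangle$.*

*Proof.* Put $k=k_\zeta$ and $l=k_{\zeta'}$. The operator $V_\zeta^*V_{\zeta'}$ commutes with $M$, so it equals $R(c)$ for a contraction $c\in M$. Hölder's inequality in Haagerup's $L^p$-spaces gives
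$$|\langle\zeta,\zeta'\rangle|=|\mathrm{tr}(klc)|\le\|k^{1/2}\|_4\,\|k^{1/2}l^{1/2}\|_2\,\|l^{1/2}\|_4=\langle k,l\rangle^{1/2}.\qquad∎$$

The next reduction follows Lin's treatment of the classical case [6].

**Lemma 3.** *Every $T[\phi,k]$ is a limit of correlations $T[\Phi',k']$, where $\Phi':\mathsf O\to\mathsf P\otimes N$ is a unital $*$-homomorphism, $N$ has a faithful normal finite trace, and $k'\in N_+$. If $M$ is finite-dimensional, no limit is needed and $N$ is finite-dimensional.*

*Proof.* First suppose that $M$ is finite. Put $B=\mathsf P\otimes M$ and $d=\dim\mathsf O$. Let $\pi:\mathsf O\to M_d$ contain the $a$-th irreducible representation $n_a$ times. Taking square roots of the Choi matrices $[\phi(e^a_{ij})]_{ij}$ gives an isometric column $Y\in M_{d,1}(B)$ with $\phi(u)=Y^*(\pi(u)\otimes1)Y$.

Since $M_d(B)$ is finite, $Y$ is the first column of a unitary $\tilde Y$. Take $N=M_d(M)$, $\Phi'=\tilde Y^*(\pi(\cdot)\otimes1)\tilde Y$ and $k'=e_{11}\otimes k$. Then $T[\Phi',k']=T[\phi,k]$. If $k'$ is unbounded, approximate it by bounded positive unit vectors.

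In general, a small perturbation of $k$ makes $\omega_k$ faithful. Haagerup's reduction theorem [13, Theorem 2.1] then provides:

- a von Neumann algebra $\mathcal R\supset M$ with a faithful normal state extending $\omega_k$;
- an increasing sequence of finite subalgebras $\mathcal R_j$ with weak\* dense union;
- state-preserving conditional expectations onto $M$ and onto each $\mathcal R_j$.

Call the latter $E_j$. By Takesaki's theorem on conditional expectations, the modular conjugation $J$ of $\mathcal R$ restricts to those of $M$ and $\mathcal R_j$. The coefficients of $T[\phi,k]$ are the numbers $\langle y^*k,Jy'^*k\rangle$, where $y,y'$ are matrix entries of values of $\phi$. Since $E_j(y)k\to yk$ for every $y$, we get $T[(\mathrm{id}\otimes E_j)\phi,k]\to T[\phi,k]$. Now apply the finite case. ∎

**Inputs.** Given weights $\mu$, put $D=\bigoplus_x(\mu_x/m_x)1_{m_x}$, a central element of $\mathsf P$. Identify $\mathbb C^m\otimes\mathbb C^m$ with $M_m$ by sending $e_s\otimes e_t$ to the matrix unit $f_{st}$. Call a unit vector $\eta=(\eta_j)_{j\le r}\in\mathbb C^m\otimes\mathbb C^m\otimes\mathbb C^r$ *admissible* if its two reduced densities on $\mathbb C^m$ are at most $D$. This means
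$$\sum_j\eta_j\eta_j^*\le D,\qquad\sum_j\eta_j^*\eta_j\le D.\tag{2}$$
Write $T_\eta=\omega_\eta\circ(T\otimes\mathrm{id}_r)$. By purifying the density of $\omega$, it suffices in Theorem A to bound $\|T_\eta-T'_\eta\|$ for admissible $\eta$. In $L^2(M_m\otimes M)$, with the unnormalized trace on $M_m$, we have
$$T[\phi,k]_\eta(u\otimes v\otimes c)=\sum_{j,l}c_{jl}\,\big\langle\eta_jk,\ \phi(u)\,\eta_lk\,\phi(v^{\mathsf t})\big\rangle.\tag{3}$$
In particular, writing $k$ for $1\otimes k\in L^2(M_{m_x},\mathrm{tr}_x)\otimes L^2(M)$,
$$1-\delta_x(T[\Phi,k])=\int\langle k,\Phi_x(u)k\Phi_x(u)^*\rangle\,du.\tag{4}$$

**Layers.** Let $\tau$ be a faithful normal finite trace on $N$, and let $k\in N_+$ satisfy $\tau(k^2)=1$. For large $\Lambda$, put
$$\mathcal C=L^\infty(0,\Lambda)\,\bar\otimes\,N,\qquad\hat\tau(z)=\int_0^\Lambda\tau(z_\lambda)\,2\lambda\,d\lambda,\qquad q_\lambda=1_{(\lambda,\infty)}(k).\tag{5}$$
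We regard $N$ as the constant functions. The projection $q\in\mathcal C$ satisfies $\hat\tau(qy)=\tau(k^2y)$ for $y\in N$. In particular, $\hat\tau(q)=1$.

## 3. Symmetrization

**Proposition 4.** *Let $T$ be given by (1), and put $k=k_\xi$ and $T^0=T[\Phi,k]$. Then*
$$1-\delta_x(T^0)\ge(1-\delta_x(T))^2,\tag{6}$$
*and for all admissible $\eta$,*
$$\|T_\eta-T^0_\eta\|\le4(2+\sqrt2)\Big(\sum_x\mu_x\delta_x(T)\Big)^{1/2}.$$

*Proof.* Let $M_{m_x}\otimes M$ act on the first and third legs. Consider $\zeta=\Omega_x\otimes\xi$ and $\zeta_u=\Phi(u)_{13}\Psi(\bar u)_{23}\zeta$ for unitary $u$. Their positive representatives are $k$ and $\Phi_x(u)k\Phi_x(u)^*$. By (4) and Lemma 2,
$$1-\delta_x(T^0)\ge\int|\langle\zeta,\zeta_u\rangle|^2du\ge\Big|\int\langle\zeta,\zeta_u\rangle\,du\Big|^2=(1-\delta_x(T))^2 .$$
This proves (6), and hence $\delta_x(T^0)\le2\delta_x(T)$.

Let $U^{st}_\alpha$, $W^{st}_\alpha$ and $\tilde W^{st}_\alpha$ be the matrix entries of $\Phi(b_\alpha)$, $\Psi(b_\alpha)$ and $\Phi^\circ(b_\alpha)$. With $s,t$ ranging over the $x$-th block, expanding the squares gives
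$$\frac1{m_x}\sum_{\alpha,s,t}\|W^{st}_\alpha\xi-(U^{st}_\alpha)^*\xi\|^2=2\delta_x(T).$$
The same identity holds with $(\tilde W,k,T^0)$ in place of $(W,\xi,T)$. Put $d^{st}_\alpha=W^{st}_\alpha\xi-V_\xi\tilde W^{st}_\alpha k$. Since $V_\xi(U_\alpha^{st})^*k=(U_\alpha^{st})^*\xi$, the triangle inequality gives
$$\frac1{m_x}\sum_{\alpha,s,t}\|d^{st}_\alpha\|^2\le(2+\sqrt2)^2\,\delta_x(T).\tag{7}$$

Make $\mathsf O$ a Hilbert space with orthonormal basis $(b_\alpha)$. Left multiplication is a $*$-representation $\pi$ on it, and $\sum_{\alpha,\beta}\langle b_\alpha,vb_\beta\rangle\,b_\alpha b_\beta^*=v$. Put
$$\theta=\sum_\alpha b_\alpha\otimes\Psi(b_\alpha^*)(\eta\otimes\xi),\qquad\theta^0=\sum_\alpha b_\alpha\otimes\Phi^\circ(b_\alpha^*)(\eta\otimes k),$$
where $\Psi$ and $\Phi^\circ$ use the second copy of $\mathbb C^m$. Let $u\otimes v\otimes c$ act by $\pi(v)\Phi(u)c$, where $\Phi$ uses the first copy. The identity above shows that $\theta$ and $\theta^0$ induce $T_\eta$ and $T^0_\eta$. The contraction $1\otimes V_\xi$ intertwines the two representations.

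Define $Z_\alpha=\sum_{s,t}f_{st}\otimes d_\alpha^{st}:\mathbb C^m\to\mathbb C^m\otimes H$. Admissibility and (7) give
$$\|\theta-(1\otimes V_\xi)\theta^0\|^2\le\sum_\alpha\mathrm{Tr}(DZ_\alpha^*Z_\alpha)\le(2+\sqrt2)^2\sum_x\mu_x\delta_x(T).$$
Lemma 1 finishes the proof. ∎

## 4. The rounding

**Proposition 5.** *Let $T=T[\Phi,k]$, where $\Phi:\mathsf O\to\mathsf P\otimes N$ is a unital $*$-homomorphism. There is a tracial $T'$ such that, for all $\mu$ and all admissible $\eta$,*
$$\|T_\eta-T'_\eta\|\le68\kappa,\qquad\text{where}\quad\kappa^2=2\sum_x\mu_x\Big(1-\sqrt{1-\delta_x(T)}\Big).$$
*If $N$ is finite-dimensional, $T'$ can be taken to come from a finite-dimensional algebra.*

*Proof.* The inequality is continuous in $(T,T')$, and the set of tracial correlations is compact. By Lemma 3 we may therefore assume that $N$ has a faithful normal finite trace $\tau$ and that $k\in N_+$. Below, $\mathrm{Tr}$ also denotes $\mathrm{Tr}\otimes\tau$ on $M_m\otimes N$, and $\|\cdot\|_2$ is the associated norm.

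**Step 1: an invariant density.** The positive element $\int\Phi_x(u)k\Phi_x(u)^*du$ is the orthogonal projection of $k$ onto the commutant of $\Phi_x(\mathsf O)$. It is nonzero, since it has the same trace as $k$. By (4), its squared norm for $\mathrm{tr}_x\otimes\tau$ is $1-\delta_x(T)$.

Let $h_x$ be its normalization to a unit vector, and put $h=\bigoplus_xh_x\in\mathsf P\otimes N$. Then $h$ commutes with $\Phi(\mathsf O)$, and $\langle h_x,k\rangle=\sqrt{1-\delta_x(T)}$. Hence
$$\|D^{1/2}(h-k)\|_2=\kappa.\tag{8}$$
Form $\mathcal C$ and $q$ as in (5), with $\Lambda>\max(\|h\|,\|k\|)$. Define $p\in\mathsf P\otimes\mathcal C$ by $p_\lambda=1_{(\lambda,\infty)}(h)$. Each block satisfies $(\mathrm{tr}_x\otimes\hat\tau)(p_x)=1=\hat\tau(q)$. The projection $p$ commutes with $\Phi(\mathsf O)$, and $q=1\otimes q$ commutes with every $\eta_j$.

**Step 2: making $p$ and $q$ equivalent.** Embed $(\mathcal C,\hat\tau)$ in a finite factor $\mathcal F$, preserving the trace; a free product with a free group factor will do. Then $p$ and $q$ are equivalent in $\mathsf P\otimes\mathcal F$.

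If $N$ is finite-dimensional, we instead choose $\mathcal F$ as follows. Replace $\mathcal C$ by the finite-dimensional algebra of step functions with jumps only at eigenvalues of $h$ and $k$. Consider the positive traces $\sigma$ on $\mathcal C$ with $(\mathrm{tr}_x\otimes\sigma)(p_x)=\sigma(q)$ for all $x$. In terms of their values on minimal projections, they form a rational polyhedral cone, which is generated by finitely many integer points.

So $\hat\tau=\sum_lc_l\,\mathrm{Tr}\circ\rho_l$, where $c_l>0$ and the $\rho_l:\mathcal C\to M_{d_l}$ are representations whose characters lie in this cone. Embed $\mathcal C$ by $\bigoplus_l\rho_l$ in $\mathcal F=\bigoplus_lM_{d_l}$, with the trace $\sum_lc_l\mathrm{Tr}$. Then $p$ and $q$ have equal ranks in every summand of $\mathsf P\otimes\mathcal F$, so they are again equivalent.

**Step 3: the correlation $T'$.** Let $c=(qpq)^{1/2}$, and let $pq=w_0c$ be the polar decomposition. Then
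$$q-w_0^*w_0=q\wedge(1-p),\qquad p-w_0w_0^*=p\wedge(1-q).$$
These projections are equivalent in the finite algebra $\mathsf P\otimes\mathcal F$. Adding to $w_0$ a partial isometry from the first onto the second gives $w\in\mathsf P\otimes\mathcal F$ with
$$w^*w=q,\qquad ww^*=p,\qquad pq=wc.$$
The map $\Theta(u)=w^*\Phi(u)w$ is a unital $*$-homomorphism into $\mathsf P\otimes q\mathcal Fq$, and $\hat\tau$ is a tracial state on $q\mathcal Fq$. Let $T'$ be the resulting tracial correlation. It does not depend on $\eta$ or $\mu$.

Put $S=|p-q|$. It is central in the von Neumann algebra generated by $p$ and $q$, and it equals $1$ on the two projections displayed above. So it commutes with $w$. Since $q-c^2=qS^2$,
$$w-pq=w(q-c)=SgS,\qquad g=w(1+c)^{-1},\qquad\|g\|\le1.$$
Consequently
$$w-p=SgS-p(1-q),\qquad w-q=SgS-(1-p)q=Sg',\tag{9}$$
where $g'=gS+\mathrm{sgn}(p-q)q\in\mathsf P\otimes\mathcal F$ has norm at most $2$.

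**Step 4: an intertwiner.** Let $\mathsf O\otimes\mathsf O\otimes M_r$ act on $L^2(M_m\otimes N)^r$ and on $L^2(M_m\otimes\mathcal F)^r$ as in (3). Thus $u$ acts by $\Phi(u)$ on the left, $v$ by $\Phi(v^{\mathsf t})$ on the right, and $M_r$ on the index. By (3) and the trace property, $T_\eta$ and $T'_\eta$ are the vector states of $(k\eta_j)_j$ and $(w\eta_jw^*)_j$, respectively.

Powers of $h$ are taken to vanish on $\ker h$. Since $\int p_\lambda\,2\lambda\,d\lambda=h^2$, the map $y\mapsto(h^{-1}p_\lambda y)_\lambda$ is a contraction from $L^2(M_m\otimes N)$ to $L^2(M_m\otimes\mathcal F)$. It commutes with the left and right actions of $\Phi(\mathsf O)$. So does its adjoint, which is given on bounded elements by
$$\Gamma z=\int_0^\Lambda2\lambda h^{-1}p_\lambda\,(Ez)_\lambda\,d\lambda .$$
Here $E$ is the trace-preserving conditional expectation onto $M_m\otimes\mathcal C$.

We have $\Gamma(p\eta_j)=h\eta_j$, and $\sum_j\|(h-k)\eta_j\|_2^2\le\kappa^2$ by (2) and (8). Put $z_j=w\eta_jw^*-p\eta_j$. By Lemma 1 with $\gamma=17\kappa$, it remains to prove
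$$\Big(\sum_j\|\Gamma z_j\|_2^2\Big)^{1/2}\le16\kappa.\tag{10}$$

For $t\in\mathbb R$, define
$$L_t(z)=\int_0^\Lambda\lambda^{\mathrm it}(Ez)_\lambda\,d\lambda .$$
This is an $(M_m\otimes N)$-bimodule map, and $L_t(z^*)=L_{-t}(z)^*$. The Fourier transform of the Cauchy distribution gives
$$\frac\lambda s=\int_{\mathbb R}\Big(\frac\lambda s\Big)^{\mathrm it}\frac{dt}{\pi(1+t^2)}\qquad(s>\lambda>0).$$
Since $z_j=pz_j$, it follows that
$$\Gamma z_j=2\int_{\mathbb R} h^{-\mathrm it}L_t(z_j)\,\frac{dt}{\pi(1+t^2)} .$$
By Minkowski's inequality, (10) follows once we show that for every $t$,
$$\Big(\sum_j\|L_t(z_j)\|_2^2\Big)^{1/2}\le8\kappa.\tag{11}$$

**Step 5: two estimates.**

(a) *If $y$ is $L_t(p(1-q))$, $L_t((1-p)q)$ or $L_0(S^2)$, then $\|D^{1/2}y\|_2\le\kappa$.*

Let $\mathbf h$ be left multiplication by $h$ and $\mathbf k$ right multiplication by $k$. These are commuting self-adjoint operators on $L^2(M_m\otimes N)$. We have
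$$D^{1/2}L_t(p(1-q))=F(\mathbf h,\mathbf k)D^{1/2},\qquad F(s,s')=\int\lambda^{\mathrm it}\,1_{\{s'\le\lambda<s\}}\,d\lambda .$$
Since $|F(s,s')|\le|s-s'|$, the bound follows from (8). The same argument applies to $L_t((1-p)q)$. It also applies to $L_0(p(1-q)+(1-p)q)$, for which $F(s,s')=|s-s'|$. The self-adjoint part of this last element is $L_0(S^2)$, which proves (a).

(b) *If finitely many $G_j\in M_m\otimes\mathcal F$ satisfy $\sum_jG_jG_j^*\le D$ and $\sum_jG_j^*G_j\le D$, then $\sum_j\|L_t(SG_jS)\|_2^2\le\kappa^2$.*

Put $G_{j,\lambda}=\lambda^{\mathrm it}(EG_j)_\lambda$. By the Kadison–Schwarz inequality, these satisfy the same two bounds for almost every $\lambda$. The trace property and the Cauchy–Schwarz inequality give
$$\begin{aligned}\sum_j\Big\|\int S_\lambda G_{j,\lambda}S_\lambda\,d\lambda\Big\|_2^2&=\iint\sum_j\big\langle S_{\lambda'}S_\lambda G_{j,\lambda},\ G_{j,\lambda'}S_{\lambda'}S_\lambda\big\rangle\,d\lambda\,d\lambda'\\&\le\iint\mathrm{Tr}(DS_\lambda^2S_{\lambda'}^2)\,d\lambda\,d\lambda'\\&=\|D^{1/2}L_0(S^2)\|_2^2 .\end{aligned}$$
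Here we used that $D$ commutes with every $S_\lambda$. Now (b) follows from (a).

**Step 6: conclusion.** Since $wq=w$ and $q$ commutes with $\eta_j$,
$$z_j=(w-p)\eta_j+\eta_j(w-q)^*+(w-q)\eta_j(w-q)^*.$$
Apply (9), (a), and (b) with the single element $D^{1/2}g$. This shows that $\|D^{1/2}L_t(w-p)\|_2$ and $\|D^{1/2}L_{-t}(w-q)\|_2$ are at most $2\kappa$. By (2), each of the first two terms therefore contributes at most $2\kappa$ to (11).

The third term equals $4SG_jS$ with $G_j=\frac14g'\eta_jg'^*$. These $G_j$ satisfy the hypothesis of (b), by (2) and because $g'$ commutes with $D$ and has norm at most $2$. So the third term contributes at most $4\kappa$. This proves (11). ∎

**Proof of Theorem A.** Apply Proposition 5 to the correlation $T^0$ of Proposition 4. By (6), $\kappa^2\le2\sum_x\mu_x\delta_x(T)$. The total constant is
$$4(2+\sqrt2)+68\sqrt2=8+72\sqrt2<110 .$$
Both propositions preserve finite dimensionality. ∎

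**Proof of Corollary B.** For the first claim, let $\omega$ be evaluation at $(x,y)$ and let $\mu$ be the indicator of $\{x,y\}$. For the second, let $\omega$ be the question distribution and $\mu$ its marginal. Then $\sum_x\mu_x\delta_x\le\varepsilon/\alpha$. The probability of an event changes by at most half the $\ell^1$-distance, so the loss of $p'$ is at most $\varepsilon+55\sqrt{\varepsilon/\alpha}\le56\sqrt{\varepsilon/\alpha}$. ∎

## 5. Projection games

Here the compression of Alice's measurement to a layer may be far from projective. We build a PVM from it by removing one random spectral projection at a time. The procedure resembles the sequential sampling of determinantal processes [14].

**Lemma 6.** *Let $(A_a)$ be a PVM in a von Neumann algebra $\mathcal C$ with a faithful normal finite trace $\hat\tau$. Let $U=\sum_au_aA_a$, where $(u_a)$ is a random vector of signs with any distribution. For a projection $p\in\mathcal C$, put*
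$$\beta(p)=\mathbb E\|[U,p]\|_{\hat\tau}^2,\qquad F(p)=\inf\ \mathbb E\sum_a\|(U-u_a)e_a\|_{\hat\tau}^2 .$$
*Here $\|\cdot\|_{\hat\tau}$ is the $L^2$-norm, and the infimum is over nonrandom families of projections $(e_a)$ with sum $p$. Then for all $t>0$,*
$$F(p)\le t\,\beta(p)+4\exp(-t)\,\hat\tau(p).$$

*Proof.* Let $\gamma>0$ be at most the inverse of the number of outcomes. Choose each outcome $a$ with probability $\gamma$, and then put $e=1_{(s,1]}(pA_ap)$ with $s$ uniform in $(0,1)$. With the remaining probability, put $e=0$ and choose $a$ arbitrarily. Write $\mathbb E'$ for the expectation over this choice. Then $e\le p$ and $\mathbb E'e=\gamma p$.

Put $\mathrm{cost}(a,e)=\mathbb E\|(U-u_a)e\|_{\hat\tau}^2=\mathbb E\,\hat\tau((U-u_a)^2e)$. Since $(U-u_a)pA_a=[U,p]A_a$,
$$\mathbb E'\,\mathrm{cost}(a,e)=\gamma\sum_a\mathbb E\|(U-u_a)pA_a\|_{\hat\tau}^2=\gamma\beta(p).$$
Also $\|[U,e]\|_{\hat\tau}^2=2\|(1-e)(U-u_a)e\|_{\hat\tau}^2$, so $\beta(e)\le2\,\mathrm{cost}(a,e)$. As $\beta$ is a quadratic form,
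$$\mathbb E'\beta(p-e)=\beta(p)-2\gamma\beta(p)+\mathbb E'\beta(e)\le\beta(p).$$

Clearly $F(p)\le4\hat\tau(p)$ and $F(p)\le\mathrm{cost}(a,e)+F(p-e)$. Induction on $j$, for all $p$ simultaneously, now gives
$$F(p)\le j\gamma\,\beta(p)+4(1-\gamma)^j\,\hat\tau(p).$$
Take $\gamma=t/j$ with $j$ large. ∎

**Proof of Theorem C.** Let the given strategy have vector $\xi$ and measurements $A^x_a$, $B^y_b$. Let $M$ be generated by Alice's operators, and put $k=k_\xi$. Then $V_\xi^*B^y_bV_\xi=R(C^y_b)$ for some $C^y_b\in M_+$ with $\sum_bC^y_b\le1$ and $k\sum_bC^y_b=k$. Add $1-\sum_bC_b^y$ to one of the $C^y_b$. The correlation is then $\langle k,A^x_akC^y_b\rangle$.

Apply Lemma 3, with the disjoint union of the two question sets and the union of the answer sets. Afterwards merge any illegal answers with a legal one. This approximates the strategy by strategies of the form $\tau(kA^x_akB^y_b)$, with PVMs in a finite algebra $(N,\tau)$ and $k\in N_+$. In finite dimensions no approximation is needed. The final inequality below is strict, so it suffices to treat a strategy of this form with loss at most $\varepsilon$.

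Sample $(x,y)$ from the question distribution, and sample independent uniform signs $(s_b)$. Put
$$U=\sum_as_{\pi_{xy}(a)}A^x_a,\qquad W=\sum_bs_bB^y_b .$$
Then $\mathbb E\|Uk-kW\|_\tau^2\le2\varepsilon$. Moreover,
$$2\|Uk-kW\|_\tau^2-\|[U,k]\|_\tau^2-\|[W,k]\|_\tau^2=2\tau\big(k(U-W)k(U-W)\big)\ge0 .$$
So $\mathbb E\|[U,k]\|_\tau^2$ and $\mathbb E\|[W,k]\|_\tau^2$ are at most $4\varepsilon$.

Form $\mathcal C$ and $q$ as in (5), using step functions if $N$ is finite-dimensional. Then
$$\mathbb E\|(U-W)q\|_{\hat\tau}^2=\mathbb E\|(U-W)k\|_\tau^2\le2(2\varepsilon+4\varepsilon)=12\varepsilon .$$
Let $\sigma$ be the joint spectral measure, at the vector $U$, of left and right multiplication by $k$. As in [9],
$$\|[U,q]\|_{\hat\tau}^2=\int|s^2-s'^2|\,d\sigma(s,s')\le\|kU-Uk\|_\tau\,\|kU+Uk\|_\tau\le2\|[U,k]\|_\tau .$$
Hence $\mathbb E\|[U,q]\|_{\hat\tau}^2\le4\sqrt\varepsilon$, and likewise for $W$.

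Apply Lemma 6 with $p=q$ and $t=\frac12\log(1/\varepsilon)$, to $U$ conditioned on $x$ and to $W$ conditioned on $y$. This gives PVMs $(e^x_a)$ and $(f^y_b)$ in $q\mathcal Cq$. Put
$$\tilde U=\sum_as_{\pi_{xy}(a)}e^x_a,\qquad\tilde W=\sum_bs_bf^y_b .$$
We have $\|Uq-\tilde U\|_{\hat\tau}^2=\sum_a\|(U-s_{\pi_{xy}(a)})e^x_a\|_{\hat\tau}^2$, and similarly for $W$. So, up to an arbitrarily small error, both $\mathbb E\|Uq-\tilde U\|_{\hat\tau}^2$ and $\mathbb E\|Wq-\tilde W\|_{\hat\tau}^2$ are at most $\sqrt\varepsilon\,(4+2\log(1/\varepsilon))$.

The tracial strategy $\hat\tau(e^x_af^y_b)$ has loss $\frac12\mathbb E\|\tilde U-\tilde W\|_{\hat\tau}^2$. By the triangle inequality, and again up to an arbitrarily small error, this is at most
$$\tfrac32\Big(2\sqrt\varepsilon\big(4+2\log\tfrac1\varepsilon\big)+12\varepsilon\Big)<30\sqrt\varepsilon\,\log(e/\varepsilon).\qquad∎$$

## 6. Optimality: proof of Theorem D

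The game asks for a PVM $P_0,\dots,P_n$ in which $P_0$ is conjugate both to $1-P_0$ and to each $1-P_0-P_j$. A trace must violate this by about $1/n$. A slowly varying nontracial state pays only about $1/n^2$. We test conjugacy by a variant of the Mermin–Peres square, following an idea of Slofstra [15]. All implied constants are absolute.

**The projection game.** Put $I_0=\{1,\dots,n\}$ and $I_j=I_0\setminus\{j\}$ for $1\le j\le n$. Consider the following equations in ten $\pm1$-valued variables:
$$\begin{aligned}z\,v_{12}v_{13}&=1,&v_{21}v_{22}v_{23}&=1,&v_{31}v_{32}v_{33}&=1,\\z'v_{21}v_{31}&=1,&v_{12}v_{22}v_{32}&=1,&v_{13}v_{23}v_{33}&=1.\end{aligned}\tag{12}$$
The referee picks $j=0$ with probability $\frac12$, and otherwise picks $j\in I_0$ uniformly. He then runs one of twenty tests, chosen uniformly.

- In eighteen tests, Alice receives $j$ and an equation, and returns a satisfying assignment. Bob receives $j$ and a variable of that equation, and must return the value Alice gave it.
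- In two tests, Alice receives only a fixed symbol $*$ and returns a colour $c\in\{0,\dots,n\}$. Bob receives $(j,z)$ or $(j,z')$. For $z$ he must answer $-1$ exactly when $c=0$. For $z'$ he must answer $-1$ exactly when $c\in I_j$.

**Tracial strategies have loss $\Omega(1/n)$.** Let $\ell$ be the loss of a tracial strategy and $\ell_j$ its loss conditioned on $j$. Let $(P_c)$ be Alice's PVM for $*$, and put $t_c=\tau(P_c)$. Fix $j$, denote Bob's observables by capital letters, and write $\approx$ for equality up to $O(\sqrt{\ell_j})$ in $L^2(\tau)$.

In each test, the squared distance between the two players' observables is four times the loss of that test. So in each equation of (12), each of Bob's observables is $\approx$ the product of the other two, in either order. Thus
$$Z\approx V_{12}V_{13}\approx V_{22}V_{32}V_{33}V_{23}\approx V_{22}V_{31}V_{21}V_{22}\approx V_{22}Z'V_{22}.$$
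Also $Z\approx1-2P_0$ and $Z'\approx1-2\sum_{c\in I_j}P_c$. Any two projections satisfy $|\tau(P)-\tau(Q)|\le\|P-Q\|_\tau^2$. Hence, for an absolute constant $K$,
$$|2t_0-1|\le K\ell_0,\qquad|2t_0-1+t_j|\le K\ell_j\quad(1\le j\le n).$$
Therefore
$$\tfrac12-K\ell\le1-t_0=\sum_{j=1}^nt_j\le K\sum_{j=1}^n(\ell_0+\ell_j)=2nK\ell ,$$
which gives $\ell\ge1/(2K(2n+1))$.

**A strategy with loss $O(1/n^2)$.** Let $\Sigma=\{1,2,\dots\}\times\{0,1\}$. Give $(i,0)$ the colour $0$, and give $(i,1)$ the colour in $I_0$ congruent to $i$ modulo $n$. Let $P_c$ be the corresponding diagonal projections on $\mathcal K=\ell^2(\Sigma)\otimes\mathbb C^2$.

Fix $j$, and let $\sigma(i)$ be the $i$-th positive integer with residue in $I_j$. Then
$$0\le\sigma(i)-i\le\lceil i/(n-1)\rceil\le1+2i/n .$$
Let $Y$ be the symmetry that exchanges $(i,0)$ with $(\sigma(i),1)$ for all $i$ and fixes the other points. Put
$$Z=1-2P_0,\qquad Z'=1-2\sum_{c\in I_j}P_c,\qquad Q=ZZ'.$$
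Then $YZY=Z'$, and $Q$ commutes with $Y$ and $Z$. With respect to the factor $\mathbb C^2$, put
$$\tilde Y=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\tilde Z=\begin{pmatrix}1&0\\0&Q\end{pmatrix}.$$
These commute with $Y$, $Z$ and $Z'$, and we have $YZ=QZY$ and $\tilde Y\tilde Z=Q\tilde Z\tilde Y$. It follows that $Z$, $Z'$ and
$$\begin{gathered}V_{12}=\tilde Z,\quad V_{13}=Z\tilde Z,\quad V_{21}=\tilde Y,\quad V_{22}=Y,\quad V_{23}=Y\tilde Y,\\V_{31}=Z'\tilde Y,\quad V_{32}=Y\tilde Z,\quad V_{33}=Z\tilde ZY\tilde Y\end{gathered}$$
are symmetries satisfying (12). The three in each equation commute, so they define a PVM.

Let $k_0$ be the diagonal operator on $\mathcal K$ with entry $e^{-i/n}$ at $(i,0)$ and $(i,1)$. Its Hilbert–Schmidt norm satisfies $\|k_0\|_2^2\ge4e^{-2}n$, while
$$\|[Y,k_0]\|_2^2=4\sum_i\big(e^{-i/n}-e^{-\sigma(i)/n}\big)^2\le\frac4{n^2}\sum_ie^{-2i/n}(1+2i/n)^2=O(1/n).$$
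Put $k=k_0/\|k_0\|_2$. It commutes with $P_c$, $\tilde Y$ and $\tilde Z$. So every observable $V$ above satisfies $\|[V,k]\|_2^2=O(n^{-2})$.

Let the players share $k\in\mathcal K\otimes\overline{\mathcal K}$, with Alice multiplying on the left and Bob on the right. The test involving $V$ has loss $\frac14\|[V,k]\|_2^2=O(n^{-2})$. Truncating $k$, compressing the measurements and applying Naimark's dilation gives a finite-dimensional strategy with loss $O(n^{-2})$.

**The synchronous game.** Take the disjoint union of the two question sets. With probability $\frac12$, play the game above with the roles assigned at random. With probability $\frac12$, draw one question from the marginal of that symmetrized distribution, send it to both players, and require equal answers. This game is $\frac12$-synchronous. (To have a common answer set, read each illegal answer in the first kind of round as a fixed legal one.)

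The first kind of round forces every tracial strategy to have loss $\Omega(1/n)$. In the strategy above, let both players use the same PVMs. Each PVM $(A_a)$ either commutes with $k$, or has at most four elements, of the form $\frac12(1\pm V)$ or $\frac14(1\pm V)(1\pm V')$. So the probability of unequal answers to equal questions is $\frac12\sum_a\|[A_a,k]\|_2^2=O(n^{-2})$. Truncating as before completes the proof. ∎

## References

1. A. Bochniak, P. Kasprzak, P. M. Sołtan, *Quantum correlations on quantum spaces*, Int. Math. Res. Not. (2023). Numbering follows the 2021 arXiv version.
2. V. I. Paulsen, S. Severini, D. Stahlke, I. G. Todorov, A. Winter, *Estimating quantum chromatic numbers*, J. Funct. Anal. 270 (2016).
3. M. Brannan, P. Ganesan, S. J. Harris, *The quantum-to-classical graph homomorphism game*, arXiv:2009.07229.
4. M. Brannan, S. J. Harris, I. G. Todorov, L. Turowska, *Synchronicity for quantum non-local games*, J. Funct. Anal. 284 (2023).
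5. T. Vidick, *Almost synchronous quantum correlations*, J. Math. Phys. 63 (2022); arXiv:2103.02468.
6. J. Lin, *Tracially embeddable strategies: lifting MIP\* tricks to MIP$^{co}$*, arXiv:2304.01940.
7. A. Marrakchi, M. de la Salle, *Almost synchronous correlations and Tomita–Takesaki theory*, arXiv:2307.08129.
8. E. Culf, *Almost perfect strategies for projection games are approximately tracial*, arXiv:2603.14746.
9. A. Connes, *Classification of injective factors*, Ann. of Math. 104 (1976).
10. E. Campbell, *Shorter gate sequences for quantum computing by mixing unitaries*, Phys. Rev. A 95 (2017).
11. M. B. Hastings, *Turning gate synthesis errors into incoherent errors*, Quantum Inf. Comput. 17 (2017).
12. G. A. Raggio, *Comparison of Uhlmann's transition probability with the one induced by the natural positive cone of von Neumann algebras in standard form*, Lett. Math. Phys. 6 (1982).
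13. U. Haagerup, M. Junge, Q. Xu, *A reduction method for noncommutative $L_p$-spaces and applications*, Trans. Amer. Math. Soc. 362 (2010).
14. J. B. Hough, M. Krishnapur, Y. Peres, B. Virág, *Determinantal processes and independence*, Probab. Surv. 3 (2006).
15. W. Slofstra, *The set of quantum correlations is not closed*, Forum Math. Pi 7 (2019).
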